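\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{The largest reset threshold\\of finite prefix codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The largest reset threshold of finite prefix codes}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a polylogarithmic additive term, the largest reset threshold of a synchronizing $n$-state decoder of a finite maximal prefix code (Huffman code). For every fixed alphabet size $k\ge2$ it equals
$$\max_{r\ge1}\ \frac{r-1}{k-1}\Bigl(n-\frac{k^r-1}{k-1}\Bigr)+O(\log^8 n),$$
which is asymptotic to $\frac{1}{k-1}\,n\log_k n$. This improves the upper bound $O(n\log^3n)$ of Berlinkov and Szyku{\l}a and disproves the conjecture that reset words of linear length always exist.

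The bound $O(n\log n)$ holds uniformly in the alphabet, and also for non-maximal codes. For maximal codes with codewords of length at most $h$ we obtain $O(h\log n+\log^8n)$. Reset words within the bounds for maximal codes over a fixed alphabet can be found in polynomial time.
\end{abstract}

\section{Introduction}

Let $\A=(Q,\Sigma,\delta)$ be a complete deterministic finite automaton with $n=|Q|$ states and $k=|\Sigma|$ letters. We write $S.w$ and $S.w^{-1}$ for the image and the preimage of $S\subseteq Q$ under a word $w$. The empty word is $\eps$, and $\Sigma^{\le c}$ is the set of words with at most $c$ letters. The \emph{rank} of $w$ is $|Q.w|$, and $w$ \emph{compresses} $S$ if $|S.w|<|S|$. Words of rank $1$ are \emph{reset words}. If there is one, then $\A$ is \emph{synchronizing}, and its \emph{reset threshold} $\rt(\A)$ is the least length of a reset word.

The \v{C}ern\'y conjecture (see~\cite{Cerny}) asserts that $\rt(\A)\le(n-1)^2$, but the known general bounds are cubic~\cite{Shitov}. Better bounds are available for many particular classes, which are listed in~\cite{Volkov}. This paper concerns the decoders of finite maximal prefix codes. Here a reset word lets the decoder recover the boundaries of codewords after an error in the compressed text.

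Biskup and Plandowski~\cite{BP} proved the upper bound $O(n^2\log n)$ for binary decoders, and B\'eal, Berlinkov, and Perrin~\cite{BBP} reduced it to $O(n^2)$. Berlinkov and Szyku{\l}a~\cite{BS} obtained $O(n\log^3n)$. This was later extended to non-maximal codes~\cite{BFRS} and has remained the best bound in terms of $n$. Recently, Chadha~\cite{Chadha} showed that in terms of the maximal length $h$ of a codeword the worst case is $\Theta(h^2)$. However, $h$ can be as large as $n$.

The known lower bounds are linear: $2n-O(1)$ for $k=2$~\cite{BP}, and $2n/(k+1)+O(1)$ for $k\ge3$~\cite{BS}. It was conjectured that $O(n)$ letters always suffice (see~\cite{BP,BS}), and in~\cite{BS} the second of these bounds was supposed to be tight.

We show that both conjectures fail and close the gap. For every fixed $k\ge2$, the largest reset threshold of a synchronizing $n$-state decoder is
\begin{equation}\label{eq:asym}
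\frac{n}{k-1}\bigl(\log_kn-\log_k\log_kn+O(1)\bigr).
\end{equation}
Theorem~\ref{thm:main} gives its value with an error of only $O(\log^8n)$.

In Section~\ref{sec:rank} we consider arbitrary automata with a word $w$ of a small rank $\rho$. For these, \cite[Theorem~2]{BS} gives the bound $O(\rho^3(|w|+n))$. We show that only $\rho-1$ long factors are needed in a reset word, provided that $w$ is short and some state can be reached quickly. In Section~\ref{sec:codes} we apply this to decoders and estimate the lengths of the long factors, first for $k=2$ and then for $k\ge3$. We then construct matching decoders and deal with non-maximal codes. Section~\ref{sec:alg} concerns the computation of reset words.

\section{Automata with a short word of a small rank}\label{sec:rank}

We use the linear notation of~\cite{BS}. A subset $S$ has the characteristic row vector $[S]\in\mathbb{R}^Q$, and a word $u$ has the matrix $[u]$ with $[q][u]=[q.u]$. We write $\langle\cdot\rangle$ for the linear span, $(\cdot,\cdot)$ for the inner product, and $\|\cdot\|$ for the $\ell_1$-norm. The \emph{depth} of $\A$ is the least $d$ such that
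$$\langle x[u]\mid u\in\Sigma^{\le d}\rangle=\langle x[u]\mid u\in\Sigma^*\rangle\quad\text{for all }x\in\mathbb{R}^Q.$$
The ascending chain of these spans is constant from its first repetition on, so $d\le n-1$.

Throughout this section $\A$ is synchronizing and $w$ is a word of rank $\rho$. We fix $D\ge1$ and a state $o$ that can be reached from every state of $Q.w$ by a word from $\Sigma^{\le D}$. Let $K=|w|+D$. The first step uses an induced automaton as in~\cite{BS}, but only with short letters.

\begin{lemma}\label{lem:core}
There is a word $z$ ending with $w$ such that $|z|\le\rho^3K$ and, for every $u\in\Sigma^{\le D}$, the word $uz$ permutes the set $R=Q.z$.
\end{lemma}
\begin{proof}
Consider the automaton with the states $Q.w$ and the letters $uw$ for $u\in\Sigma^{\le D}$. A compressible subset of it can be compressed with at most $\binom{\rho}{2}$ letters, by a shortest path in the graph of pairs. Start from $Q.w$ and compress as long as possible, which takes at most $\rho-1$ rounds. Let $z$ be $w$ followed by all the words used. Then $|z|\le\rho^3K$, and $R$ is incompressible in this automaton. The word $uz$ is a product of its letters, so it is injective on $R$. Finally, $R.uz\subseteq Q.z=R$.
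\qed
\end{proof}

Let $r=|R|\le\rho$. For each $q\in R$ choose $u_q\in\Sigma^{\le D}$ with $q.u_q=o$. Let $\Gamma$ be the list of the $r+1$ words $\eps$ and $u_qz$ ($q\in R$). They generate a permutation group $G$ on $R$. It is transitive, since $u_qz$ maps $q$ to $o.z$.

A \emph{test} is a word ending with $z$. For a non-empty $S\subsetneq R$, let $\tau(S)$ be the least length of a test $e$ with $|R\cap S.e^{-1}|\ne|S|$. The number
$$|R\cap S.(uz)^{-1}|-|S|=\bigl([R][u],\ [S.z^{-1}]-\tfrac{|S|}{r}[Q]\bigr)$$
is a linear function of $[R][u]$, and it is non-zero when $u$ is a reset word. Hence
\begin{equation}\label{eq:tau}
\tau(S)\le d+|z|.
\end{equation}

The next proof averages over $G$ to extend subsets. This idea is due to Rystsov~\cite{Rystsov}; see also~\cite{Steinberg,ACS}. We use a random walk to keep the group elements short.

\begin{theorem}\label{thm:rank}
With absolute implied constants,
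$$\rt(\A)\le\sum_{i=1}^{r-1}\max_{|S|=i}\tau(S)+O(\rho^7K)\le(\rho-1)d+O(\rho^7K).$$
\end{theorem}
\begin{proof}
Let $S$ be a non-empty proper subset of $R$, and let $e$ be a test of length $\tau(S)$ with $|R\cap S.e^{-1}|\ne|S|$. The vector $x=[R][e]-[R]$ is supported on $R$, its entries sum to zero, and $\|x\|\le2r$. For $\gamma\in\Gamma^*$ we have $[R][\gamma]=[R]$, so
$$\varphi(\gamma):=(x[\gamma],[S])=|R\cap S.(e\gamma)^{-1}|-|S|.$$
Let $L=(r+1)^3$, and let $\gamma$ be a product of $L$ independent uniform members of $\Gamma$. We show that $\varphi(\gamma)>0$ with positive probability.

Let $M$ be the average of the matrices of the members of $\Gamma$, restricted to $R$. It is stochastic, and every entry in its column $o.z$ is at least $\frac1{r+1}$. Subtracting $\frac1{r+1}$ from this column does not change the action of $M$ on vectors with sum zero. Thus $M$ multiplies the norm of such a vector by at most $\frac{r}{r+1}$, and
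$$|\mathbb{E}\varphi(\gamma)|\le\|xM^L\|\le2r\exp(-(r+1)^2)<(r+1)^{-r}.$$

Now fix the product $\gamma_1$ of the first $L-r$ factors. The spaces $\langle x[\gamma_1\gamma_2]\mid\gamma_2\in\Gamma^i\rangle$ form an ascending chain, which is constant from $i=r$ on. Its last member contains $x$, because a power of $\gamma_1$ is the identity on $R$. Since $\varphi(\eps)\ne0$, some $\gamma_2\in\Gamma^r$ has $\varphi(\gamma_1\gamma_2)\ne0$. So the integer $\varphi(\gamma)$ is non-zero with probability at least $(r+1)^{-r}$. By the bound on its expectation, it must be positive for some $\gamma$.

We have found a test $e\gamma$ of length $\tau(S)+O(\rho^6K)$ with $|R\cap S.(e\gamma)^{-1}|>|S|$. Start from a singleton and repeat, each time replacing $S$ with this larger set, until $R$ is reached. If $e_1,\dots,e_s$ are the tests used, then $ze_s\cdots e_1$ is a reset word. This proves the first inequality, and the second follows from~\eqref{eq:tau}.
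\qed
\end{proof}

\section{Synchronizing finite prefix codes}\label{sec:codes}

Let $X\subseteq\Sigma^+$ be a finite maximal prefix code, with $k\ge2$. The states of its \emph{decoder} are the proper prefixes of the codewords. For a state $q$ and a letter $a$, either $qa$ is a state and $q.a=qa$, or $qa\in X$ and $q.a$ is the \emph{root} $\eps$. The \emph{level} of $q$ is $|q|$, and the \emph{height} $h$ is the maximal length of a codeword. We denote by $n_j$ and $n_{>j}$ the numbers of states of level $j$ and of level greater than $j$. Note that $|X|=(k-1)n+1$, and that $q.u$ is always a suffix of $qu$. Put
$$N_r=\frac{k^r-1}{k-1},\qquad F_k(n)=\max_{r\ge1}\frac{(r-1)(n-N_r)}{k-1}.$$

\begin{theorem}\label{thm:main}
Fix $k\ge2$. For all sufficiently large $n$, the largest reset threshold of a synchronizing $k$-ary $n$-state decoder lies between $F_k(n)$ and $F_k(n)+O(\log^8n)$.
\end{theorem}

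To deduce~\eqref{eq:asym}, write $r-1=\log_kn-\log_k\log_kn+s$. Then $N_r=\Theta(k^sn/\log_kn)$, so the maximum is attained with $s=O(1)$.

Let $n\ge2$ and $\lambda=\lceil\log_kn\rceil$. Call a non-empty word $u$ \emph{returning} if it is not a suffix of a state. Then every state is mapped to the root by a non-empty prefix of $u$. Among any $n$ distinct words of the same positive length, at least one is returning. So, as in~\cite[Lemma~14]{BP}, there is a returning word $w$ of length $\lambda$. The states of $Q.w$ are proper suffixes of $w$, so its rank is at most $\lambda$.

We apply Section~\ref{sec:rank} to a synchronizing decoder with this $w$, with $o=\eps$, and with $D=\lambda$ (a larger $D=O(\lambda)$ is used in Subsection~\ref{sub:large}). Then $r\le\lambda$, $|z|=O(\lambda^4)$, all states of $R$ have level less than $\lambda$, and the error term in Theorem~\ref{thm:rank} is $O(\lambda^8)$.

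It remains to bound the numbers $\tau(S)$, and we start with the depth. A bound of the form $2h-O(1)$ for detecting a non-zero linear function was proved by Chadha~\cite[Theorem~3.1]{Chadha} using skew fields. We need a refinement that counts the deep states.

\begin{lemma}\label{lem:depth}
For every integer $\eta\ge0$, the depth of a decoder is at most $n_{>\eta}+2\eta+2$. In particular, it is at most $2h$.
\end{lemma}
\begin{proof}
Let $U_i$ be spanned by the vectors $[q]$ such that $q\ne\eps$ and $qu\notin Q$ for all $u\in\Sigma^i$. Then $0=U_0\subseteq U_1\subseteq\cdots$, and $U_i[a]\subseteq U_{i-1}+\langle[\eps]\rangle$ for $i\ge1$ and $a\in\Sigma$. If $q\ne\eps$ and $[q]\notin U_\eta$, then there is a state $qu$ with $|u|=\eta$, and it determines $q$. So the codimension of $U_\eta$ is at most $n_{>\eta}+1$.

Fix a vector $x$, and let $V_j=\langle x[u]\mid u\in\Sigma^{\le j}\rangle$ and $V_{-1}=0$. We define three numbers:
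\begin{itemize}
\item $\alpha_j$ is the least $i\le\eta$ with $V_j\subseteq V_{j-1}+U_i$, or $\eta+1$ if there is none;
\item $\beta_j$ is the least $i\le\eta$ with $[\eps]\in V_j+U_i$, or $\eta+1$ if there is none;
\item $c_j$ is the codimension of $V_j+U_\eta$.
\end{itemize}
Clearly $\beta_j$ and $c_j$ do not increase with $j$. We claim that if $\alpha_j>0$, then $\alpha_{j+1}+\beta_{j+1}+c_{j+1}<\alpha_j+\beta_j+c_j$.

If $\alpha_j=\eta+1$, then either $\alpha_{j+1}<\alpha_j$, or $\alpha_{j+1}=\alpha_j$ and $c_{j+1}<c_j$. So let $\alpha_j=i$ with $1\le i\le\eta$. Applying the letters to $V_j\subseteq V_{j-1}+U_i$ gives
$$V_{j+1}\subseteq V_j+U_{i-1}+\langle[\eps]\rangle.$$
If $V_{j+1}\subseteq V_j+U_{i-1}$, then $\alpha_{j+1}<\alpha_j$. Otherwise $[\eps]$ belongs to $V_{j+1}+U_{i-1}$ but not to $V_j+U_{i-1}$, so $\beta_{j+1}\le i-1<\beta_j$. The displayed inclusion then gives $\alpha_{j+1}\le\beta_j$. Hence $\alpha_{j+1}+\beta_{j+1}\le\beta_j+\alpha_j-1$, and the claim follows.

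The initial sum is at most $n_{>\eta}+2\eta+3$. So $\alpha_j=0$, that is, $V_j=V_{j-1}$, for some $j$ not exceeding this number. For the last statement take $\eta=h-1$.
\qed
\end{proof}

Theorem~\ref{thm:rank} now gives a bound that holds uniformly in the alphabet.

\begin{corollary}\label{cor:uniform}
A synchronizing $n$-state decoder of height $h$ has reset threshold at most $(\lambda-1)\min\{n-1,2h\}+O(\lambda^8)$, with an absolute implied constant.
\end{corollary}

\subsection{Binary decoders}

If $r$ is large, then many states must lie close to the root. This holds over any alphabet.

\begin{lemma}\label{lem:shallow}
We have $n_{>2\lambda}\le n-N_r$.
\end{lemma}
\begin{proof}
For each $u\in\Sigma^{r-1}$ the set $R.u$ has $r$ states, since $r-1\le D$. All of them have level at most $2\lambda$. A state of level $i\le r-2$ belongs to $R.u$ only if it is a suffix of $u$, so for at most $k^{r-1-i}$ words $u$. A state of a greater level belongs to $R.u$ only if it ends with $u$, so for at most one word. If $s$ is the number of states with levels from $r-1$ to $2\lambda$, then
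$$rk^{r-1}\le s+\sum_{i=0}^{r-2}n_ik^{r-1-i}.$$
As $n_i\le k^i$, this gives
$$s\ge k^{r-1}+\sum_{i=0}^{r-2}(k^i-n_i)k^{r-1-i}\ge N_r-\sum_{i=0}^{r-2}n_i.$$
So at least $N_r$ states have level at most $2\lambda$.
\qed
\end{proof}

By Lemma~\ref{lem:depth} with $\eta=2\lambda$ we obtain $d\le n-N_r+4\lambda+2$. Then \eqref{eq:tau} and Theorem~\ref{thm:rank} yield
$$\rt(\A)\le(r-1)(n-N_r)+O(\lambda^8).$$
This proves the upper bound of Theorem~\ref{thm:main} for $k=2$.

\subsection{Decoders over larger alphabets}\label{sub:large}

For $k\ge3$ we have to gain the factor $k-1$. The idea is that, as long as tests do not change the size of a subset $S$, its preimages have almost equal weights under the stationary distribution of the decoder. (Exact equalities of this kind go back to Friedman~\cite{Friedman}.) These weights are sums of powers of $1/k$, and comparing their digits forces the levels to contain $k-1$ states on average.

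In this subsection all constants may depend on $k$. Fix an integer $\ell\ge2$ so large that the numbers
$$\kappa=8\ell(2\ell+1)k^{-\ell},\qquad\theta=2^{\ell+1}\kappa,\qquad m=\lceil\sqrt\ell\,\rceil$$
satisfy
\begin{equation}\label{eq:const}
3\theta<k^{-m}\qquad\text{and}\qquad\theta+8\ell k^{-m}<\tfrac1{k-1}.
\end{equation}
This is possible because $k>2$. We assume $n\ge1/\kappa$, take $D=(\ell+1)\lambda+\ell$, and let $\Lambda$ be a sufficiently large constant multiple of $\lambda^4$. The letter $S$ always denotes a non-empty proper subset of $R$, and $\dist$ is the distance to the nearest integer.

For $j\ge0$ let
$$x_j=\sum_{|q|>j}k^{j-|q|}[q],\qquad W_j=\|x_j\|.$$
When $j$ is fixed, the entries of $x_j$ are called the \emph{weights} of the states. We have
\begin{equation}\label{eq:levels}
n_{j+1}=kW_j-W_{j+1}.
\end{equation}

\begin{lemma}\label{lem:digits}
If $e$ and $e'$ are tests of length at most $\tau(S)-j-3\lambda-3$, then
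$$\dist\bigl((x_j[e],[S])-(x_j[e'],[S])\bigr)\le1/n.$$
\end{lemma}
\begin{proof}
Let $g$ be the characteristic function of $S.e^{-1}$, and let $t=\tau(S)-|e|$. Consider the polynomials
\begin{gather*}
P=\sum_{q\in Q}\xi^{|q|},\qquad P_g=\sum_{q\in Q}g(q)\xi^{|q|},\qquad P_X=\sum_{v\in X}\xi^{|v|},\\
A=\sum_{q\in R}\ \sum_{u:\,qu\in Q}g(qu)\xi^{|u|},\qquad B=\sum_{q\in R}\ \sum_{u:\,qu\in X}\xi^{|u|}.
\end{gather*}
Cutting each path at its returns to the root gives
$$\sum_{u\in\Sigma^*}\sum_{q\in R}g(q.u)\xi^{|u|}=A+\frac{BP_g}{1-P_X}.$$
For $|u|<t$ the test $ue$ is shorter than $\tau(S)$, so $\sum_{q\in R}g(q.u)=|S|$. Thus the series agrees with $|S|/(1-k\xi)$ in all degrees below $t$. Since $1-P_X=(1-k\xi)P$, the polynomial
$$(1-P_X)A+BP_g-|S|P$$
is divisible by $\xi^t$. The absolute values of its coefficients sum to at most $3krn^2$. At $\xi=1/k$ we have $P_X=1$ and $B=r$ by the Kraft equality. Therefore
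$$k^j\Bigl|P_g(1/k)-\frac{|S|}{r}P(1/k)\Bigr|\le3kn^2k^{j-t}\le\frac1{3n}.$$
The number $k^jP_g(1/k)$ differs from $(x_j[e],[S])$ by an integer. It remains to apply the same estimate to $e'$ and subtract.
\qed
\end{proof}

Call a level $j$ \emph{heavy} if $W_j>8\ell$, and \emph{clear} if none of the levels $j,\dots,j+3\ell$ is heavy. Call $S$ \emph{generic} if its orbit under $G$ consists of more than $4^\ell$ sets.

\begin{lemma}\label{lem:round}
Let $j$ be clear, and let $\tau(S)\ge j+\Lambda$ for some generic $S$. Then there is $y\in\Sigma^\ell$ such that $x_j[y]$ is within $\theta$, in norm, of a non-negative integer vector. In particular, $\dist(W_j)\le\theta$.
\end{lemma}
\begin{proof}
Let $\sigma(u)$ be the total weight of the states $q$ with $qu\in Q$. Then $\sum_{u\in\Sigma^i}\sigma(u)=W_{j+i}$. As $j$ is clear, averaging over $\Sigma^\ell$ gives a word $y$ with
\begin{equation}\label{eq:y}
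\sum_{u\in\Sigma^{\le2\ell}}\sigma(uy)\le k^{-\ell}\sum_{i=\ell}^{3\ell}W_{j+i}\le\kappa.
\end{equation}

We first construct two tests that distinguish the root and little else. There are $k^\lambda\ge n$ words of the form $ya_1ya_2\cdots a_\lambda y$ with $a_i\in\Sigma$, so one of them, $\omega$, is returning. Its length is $D$. Let $\omega_i$ be $\omega$ with the first $i$ letters deleted. To $\gamma\in\Gamma^*$ assign the binary sequence whose $i$-th term, for $1\le i\le D$, tells whether $\eps.\omega_iz\gamma\in S$. Every state visits the root under $\omega$, and $\omega z$ permutes $R$. Hence this sequence determines the set $R\cap S.\gamma^{-1}$.

Since $S$ is generic, products of at most $4^\ell$ members of $\Gamma$ give more than $4^\ell$ such sets, and so more than $4^\ell$ sequences. Two distinct sequences, say those of $\gamma$ and $\gamma'$, agree in the last $2\ell$ terms. Let $i$ be the last position where they differ, and put $e=\omega_iz\gamma$ and $e'=\omega_iz\gamma'$. These are tests of length $O(\lambda^4)$. Since $|\omega_i|\ge2\ell$, the word $\omega_i$ begins with $uy$ for some $u\in\Sigma^{\le\ell}$. By the choice of $i$:
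\begin{enumerate}
\item[(a)] exactly one of $\eps.e$ and $\eps.e'$ belongs to $S$;
\item[(b)] if $q$ is a state and $quy\notin Q$, then both or neither of $q.e$ and $q.e'$ belong to $S$.
\end{enumerate}

For $1\le p\le\ell$, let $y_p$ be the prefix of $y$ of length $p$, and let $\mu_p$ be the total weight of the states $q$ with $qy_p\in X$. Apply Lemma~\ref{lem:digits} to the tests $y_pe$ and $y_pe'$, and consider the contributions to the difference. By~(a), the states counted in $\mu_p$ contribute $\pm\mu_p$. For $s<p$, the states counted in $\mu_s$ have a common image under $y_p$, so they contribute $0$ or $\pm\mu_s$. By~(b) and~\eqref{eq:y}, the remaining states contribute at most $\sigma(y_puy)\le\kappa$ in absolute value. Therefore
$$\dist(\mu_p)\le\sum_{s<p}\dist(\mu_s)+2\kappa,$$
and so $\sum_{p=1}^\ell\dist(\mu_p)\le(2^\ell-1)2\kappa$. Finally, $x_j[y]$ is the sum of $\ell$ vectors of the form $\mu_p[q_p]$ and a vector of norm $\sigma(y)\le\kappa$. Rounding each $\mu_p$ gives the required integer vector.
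\qed
\end{proof}

If this integer vector is a unit vector, then the tree contains $k-1$ long paths. In the next lemma $S$ does not have to be generic.

\begin{lemma}\label{lem:paths}
Let $j$ be clear with $j+2<h$, and suppose that $x_j[y]$ is within $\theta$ of a vector $[q_0]$ for some $y\in\Sigma^\ell$ and $q_0\in Q$. If $\tau(S)\ge j+\Lambda$, then $n_i\ge k-1$ whenever $j+m\le i\le\tau(S)-\Lambda$.
\end{lemma}
\begin{proof}
Let $t=\tau(S)-j-3\lambda-3$, and let $E$ be the set of states with levels $j+1,\dots,j+m$. Write $p\equiv_iq$ if $p.e\in S\Leftrightarrow q.e\in S$ for all tests $e$ of length at most $i$. Note that $p\equiv_iq$ implies $p.a\equiv_{i-1}q.a$ for each letter $a$.

We have $|W_j-1|\le\theta$, and $(x_j[yz],[S])$ is within $\theta$ of $0$ or $1$. By Lemma~\ref{lem:digits}, $(x_j[e],[S])$ is within $2\theta$ of $0$ or $1$ for every test $e$ with $|e|\le t$. So either $S.e^{-1}$ or its complement has weight at most $3\theta$. Each state of $E$ has weight at least $k^{-m}>3\theta$. Hence all states of $E$ are equivalent under $\equiv_t$.

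Choose a state $v$ of level $j+1$ and a letter $a$ with $va\in Q$. Then $v.a\equiv_tv$, and induction gives $q.a^i\equiv_{t-i}v$ for all $q\in E$ and $i\le t$. Suppose that $q.a^i=\eps$ for some $q\in E$ and $i\le t-2\lambda-|z|$. For every letter $b$ we have $v.b\in E\cup\{\eps\}$, so $v.b\equiv_{t-i}v$. By induction, $v.u\equiv_{t-i-|u|}v$ for all words $u$. Every state of $R$ is of the form $v.u$ with $|u|\le2\lambda$. Thus the test $z$ maps all or none of the states of $R$ into $S$, which is impossible because $z$ permutes $R$. Consequently, $qa^i$ is a state for all $q\in E$ and $i\le t-2\lambda-|z|$.

By~\eqref{eq:const}, the weight of $E$ is
$$W_j-k^{-m}W_{j+m}\ge1-\theta-8\ell k^{-m}>\frac{k-2}{k-1}=\sum_{i\ge1}(k-2)k^{-i}.$$
So one of the levels in $E$ contains at least $k-1$ states. The paths labeled by $a$ from these states are disjoint, and they reach the level $\tau(S)-\Lambda$.
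\qed
\end{proof}

The last lemma handles the levels where the integer is at least $2$.

\begin{lemma}\label{lem:count}
Let $J\ge2\lambda$, and suppose that $W_j$ is within $\theta$ of an integer at least $2$ for every clear $j$ with $2\lambda\le j<J$. Then
$$\sum_{2\lambda\le j<J}W_j\ge2(J-2\lambda)-6\ell-1.$$
\end{lemma}
\begin{proof}
Let $\nu$ be the number of heavy levels in this range. At most $(3\ell+1)\nu+3\ell$ levels in the range are not clear. The clear ones form at most $\nu+1$ maximal intervals, since each interval except the first is immediately preceded by a heavy level. Within an interval, \eqref{eq:levels} and $k\theta<1/2$ give $\dist(W_{j+1})=k\dist(W_j)$. So the numbers $\dist(W_j)$ in one interval sum to at most $2\theta<1$. The whole sum is therefore at least
$$2\bigl(J-2\lambda-(3\ell+1)\nu-3\ell\bigr)-(\nu+1)+8\ell\nu\ge2(J-2\lambda)-6\ell-1.\eqno\qed$$
\end{proof}

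\begin{proof}[of the upper bound of Theorem~\ref{thm:main} for $k\ge3$]
Put $n'=n_{>2\lambda}$. By Lemma~\ref{lem:shallow} we have $(r-1)n'/(k-1)\le F_k(n)$. Summing~\eqref{eq:levels} gives, for $J\ge2\lambda$,
\begin{equation}\label{eq:sum}
\sum_{2\lambda<i\le J}n_i=(k-1)\sum_{2\lambda\le j<J}W_j+W_{2\lambda}-W_J.
\end{equation}
In particular, $n'\ge(k-1)\sum_{j\ge2\lambda}W_j$. Let $j^*\ge2\lambda$ be the least clear level with $W_{j^*}<3/2$. It exists because $W_j=0$ for $j\ge h-1$.

\smallskip\noindent\emph{Case 1: every generic $S$ has $\tau(S)<j^*+\Lambda$.}
Let $S$ be generic and $J=\tau(S)-\Lambda$. If $J\ge2\lambda$, then Lemma~\ref{lem:round} and the choice of $j^*$ show that Lemma~\ref{lem:count} applies. In any case we obtain
$$\tau(S)\le\frac{n'}{2(k-1)}+O(\lambda^4).$$
If $S$ is not generic, then its orbit has $s\le4^\ell$ sets. By transitivity, each state of $R$ lies in exactly $s|S|/r$ of them, so this number is an integer. Thus the non-generic sets have at most $16^\ell$ different sizes, and for them we use $\tau(S)\le n+|z|$. Theorem~\ref{thm:rank} gives $\rt(\A)\le F_k(n)/2+O(n)$. This is less than $F_k(n)$ for large $n$.

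\smallskip\noindent\emph{Case 2: some generic set $S_0$ has $\tau(S_0)\ge j^*+\Lambda$.}
Then Lemma~\ref{lem:round} applies to every clear level $j\le j^*$. By Lemma~\ref{lem:count} and~\eqref{eq:sum},
\begin{equation}\label{eq:before}
\sum_{2\lambda<i\le j^*}n_i\ge2(k-1)(j^*-2\lambda)-O(1).
\end{equation}
We claim that every $S$ satisfies
$$\tau(S)\le\frac{n'}{k-1}+O(\lambda^4).$$
This follows from~\eqref{eq:before} if $\tau(S)<j^*+\Lambda$. It also follows if $h\le j^*+2$, because $\tau(S)\le2h+|z|$ by Lemma~\ref{lem:depth}. In the remaining case $1/k\le W_{j^*}<3/2$, so the integer vector given by Lemma~\ref{lem:round} for $j^*$ has norm $1$. By Lemma~\ref{lem:paths}, each level from $j^*+m$ to $\tau(S)-\Lambda$ has at least $k-1$ states. Adding these to~\eqref{eq:before} proves the claim. Theorem~\ref{thm:rank} now gives $\rt(\A)\le F_k(n)+O(\lambda^8)$.
\qed
\end{proof}

\subsection{Lower bounds}

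Our decoders come from truncating an infinite maximal bifix code, namely the internal transformation of $\Sigma^r$ with respect to $a^{r-1}$ (see~\cite[Chapter~6]{BPR}). For $k=2$ they can also be obtained from the extremal codes of~\cite{Chadha} by growing one leaf into a long path. The proof below uses neither fact.

Let $k\ge2$. Fix $a\in\Sigma$, let $\Sigma'=\Sigma\setminus\{a\}$, and fix $c\in\Sigma'$. Let $r\ge2$ and $p\ge0$, and let $H\ge r$ satisfy $H\equiv1\pmod{r-1}$. The set $Q$ consists of
\begin{itemize}
\item all words of length less than $r$, except $a^{r-1}$;
\item the words $ba^i$ with $b\in\Sigma'$ and $r-1\le i<H$;
\item the words $ca^{H-1}c^i$ with $1\le i\le p$.
\end{itemize}
This set is prefix-closed, so it is the set of states of the decoder $\A_{r,H,p}$ of the maximal prefix code $X=Q\Sigma\setminus Q$. The number of states is
\begin{equation}\label{eq:size}
N_r-1+(k-1)(H-r+1)+p.
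\end{equation}

\begin{theorem}\label{thm:lower}
The decoder $\A_{r,H,p}$ is synchronizing, and $\rt(\A_{r,H,p})\ge(r-1)H$.
\end{theorem}
\begin{proof}
A large power of $a$ maps $Q$ onto the cycle $\{\eps,a,\dots,a^{r-2}\}$, which we identify with the residues modulo $r-1$. Let $t\ge H$ be a multiple of $r-1$. For $1\le i\le r-2$, the word $ca^t$ read from $a^i$ completes the codeword $a^ica^{r-1-i}$, and so it fixes the residue $i$. Read from the root, it completes $ca^H$, and so it maps $0$ to $-1$. Combining it with powers of $a$, we can map any residue $i$ to $i-1$ while fixing the others. Hence the decoder is synchronizing.

Let $X_0$ be the set of codewords that have no prefix in $\Sigma'a^{H-1}$. It consists of $a^{r-1}$, the words of length $r$ that neither begin nor end with $a^{r-1}$, and the words $ba^ib'$ with $b,b'\in\Sigma'$ and $r-1\le i<H-1$. From this list we see that no word of $X_0$ is a proper suffix of another.

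Let $u$ be a reset word. Put tokens on the $r$ states $\eps,c,\dots,c^{r-1}$, and move them according to the letters of $u$. Remove a token as soon as it reaches a state in $\Sigma'a^{H-1}$. After a prefix $u'$ of $u$, all tokens are on suffixes of $c^{r-1}u'$. A letter can merge two tokens only if both complete a codeword. These would be two distinct words of $X_0$, one a suffix of the other. So tokens never meet, and at least $r-1$ of them are removed before the last letter of $u$ is read.

When a token is removed, $c^{r-1}u'$ ends with a word from $\Sigma'a^{H-1}$, and the token is on this suffix. Thus different tokens are removed at different moments. Occurrences of words from $\Sigma'a^{H-1}$ cannot overlap, and at most one letter of these occurrences lies before the beginning of $u$. Therefore $|u|-1\ge(r-1)H-1$.
\qed
\end{proof}

\begin{proof}[of the lower bound of Theorem~\ref{thm:main}]
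Let $r$ attain the maximum in $F_k(n)$. For large $n$ we have $r\ge2$ and $n-N_r\ge k$. Take the largest $H\equiv1\pmod{r-1}$ for which~\eqref{eq:size} with $p=0$ is at most $n$; then $H\ge r$. Choose $p$ so that there are exactly $n$ states. Since $H+r-1$ is too large, $N_r-1+(k-1)H>n$. Hence $(r-1)H>F_k(n)$.
\qed
\end{proof}

\begin{remark}
Corollary~\ref{cor:uniform} is also tight up to a constant factor in terms of the height. Fix $k$, and let $\lambda^7\le h\le n/(2k)$. Take the largest $r$ with $N_r\le n/2$, the largest admissible $H<h$, and $p=0$. This gives a decoder with at most $n$ states, height at most $h$, and reset threshold $\Omega(h\log n)$.
\end{remark}

\subsection{Non-maximal codes}

If a finite prefix code $X$ is not maximal, then its decoder is partial: $q.a$ is undefined when $qa\notin Q\cup X$. As in~\cite{BFRS}, a reset word is a word $u$ with $|Q.u|=1$. We use the following result of~\cite[Theorem~3.18]{BFRS}: if $|X|\ge2$, then there is a word $w$ of length $O(n)$ with $1\le|Q.w|=O(\log n)$.

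\begin{corollary}
Every synchronizing $n$-state decoder of a finite prefix code, maximal or not, has reset threshold $O(n\log n)$, with an absolute implied constant.
\end{corollary}
\begin{proof}
If $X=\{v\}$, then $v$ must be primitive, and it is a reset word of length $n$. So let $|X|\ge2$, and start with the word $w$ above.

Call two states equivalent if the same words are defined on them. This relation is preserved by transitions. For two inequivalent states, some word of length at most $n$ is defined on exactly one of them, by the usual partition refinement. Applying such a word makes the current image smaller but not empty. So after $O(n\log n)$ letters the image lies in one class. After at most $n$ more letters it lies in the class $Q_0$ of the root.

Let $Z$ be the set of non-empty words that take the root to $Q_0$ and have no shorter non-empty prefix doing so. It is a finite prefix code with $X\subseteq Z^*$, so $|Z|\ge2$. For $q\in Q_0$ and $v\in Z$, the path labeled by $v$ from $q$ is defined and returns to $Q_0$ only at its end. This has two consequences. First, $Q_0$ with the alphabet $Z$ is the decoder of a finite maximal prefix code. Second, the states $qv'$, where $q\in Q_0$ and $v'$ is a proper prefix of $v$, are distinct, so $|v|\le n/|Q_0|$.

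The decoder on $Q_0$ is synchronizing. Indeed, a reset word of the original decoder can be extended on both sides to a word taking the root to itself. This word belongs to $Z^*$ and maps all of $Q_0$ to the root. By Corollary~\ref{cor:uniform}, $O(|Q_0|\log n)$ words from $Z$ suffice to synchronize $Q_0$. Their total length is $O(n\log n)$.
\qed
\end{proof}

\section{Finding reset words within the bounds}\label{sec:alg}

Let the code be maximal and $k$ be fixed. Then $\Sigma^{\le D}$ has polynomial size. So the words $w$ and $z$ are found in polynomial time, by enumeration and by search in the graph of pairs.

For a given $S$, we build a basis of $\langle[R][u]\mid u\in\Sigma^*\rangle$ in the order of increasing $|u|$, as in the reduction procedure of~\cite{BS}. One of the words $u$ in this basis gives a test $e=uz$ of length $\tau(S)$ that changes the size of $S$. A product $\gamma$ of the fewest members of $\Gamma$ with $|R\cap S.(e\gamma)^{-1}|>|S|$ is then found by breadth-first search on the $2^r\le2n$ subsets of $R$. The resulting reset word has length at most $F_k(n)+O(\log^8n)$.

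\section{Conclusions and open problems}

The worst-case reset threshold of finite prefix codes is $\Theta(n\log n)$. For maximal codes over a fixed alphabet it is now known up to an additive $O(\log^8n)$. We have not tried to optimize this exponent, and the exact value remains open.

Two other questions are left. The first is whether $O(h\log n)$ letters always suffice for a maximal code. This follows from Corollary~\ref{cor:uniform} when $h\ge\log^7n$ and from~\cite{Chadha} when $h=O(\log n)$, but we do not know it between these ranges. The second is to find the leading constant for non-maximal codes.

\end{document}
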